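\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\title[A Bott--Borel--Weil theorem in arbitrary characteristic]{A Bott--Borel--Weil theorem for locally simple ind--groups in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an infinite--dimensional direct limit of simple algebraic groups, under arbitrary embeddings, over an algebraically closed field of arbitrary characteristic. We attach to each Borel ind--subgroup $B\subset G$ a Dynkin diagram, which may be empty or uncountable, and prove that the cohomology of every equivariant bundle of finite rank on $G/B$ or $G/P$ is governed by a finite subdiagram. It is the cohomology of an explicit complex filtered by finitely many duals of Weyl modules, with multiplicities computed in the finite--dimensional group defined by the subdiagram. In characteristic $p>0$ this gives a dichotomy. If the diagram is empty, all higher cohomology vanishes. Otherwise cohomology occurs in every degree, although Bott's rule holds for each fixed weight once $p$ exceeds an explicit bound. In characteristic zero Bott's rule holds for all weights, and all cohomology groups are finite sums of duals of highest weight modules.
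\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be the union of a chain $G_1\subset G_2\subset\ldots$ of connected reductive groups, and let $B$ be the union of a chain of Borel subgroups $B_n\subset G_n$. A weight $\lambda$ of $B$ defines a line bundle $\cO_{-\lambda}$ on $G/B$, and
$$
H^j(G/B,\cO_{-\lambda})=\varprojlim H^j(G_n/B_n,\cO_{-\lambda_n}).
$$
The Bott--Borel--Weil problem for $G$ is to compute this limit.

In characteristic zero the terms of the limit are given by Bott's theorem \cite{B}, and the difficulty lies in the maps. The problem was taken up by Natarajan, Rodr\'{\i}guez--Carrington and Wolf \cite{NRW}, \cite{W}. It was solved for root reductive ind--groups by Dimitrov, Penkov and Wolf \cite{DPW}, and was then treated for diagonal ind--groups by Dimitrov and Penkov \cite{DP}. The latter authors construct a group $W_B$ depending on $B$, and show that the nonzero cohomology groups are dual to highest weight modules. Their proof factors a diagonal embedding through a product of copies of $G_n$ and applies theorems of Tsanov \cite{T} and of Dimitrov and Roth \cite{DR}, so it is tied to diagonal embeddings. They record the highest weight property for general $G$ as a question dating from the late 1990's. For reducible bundles, Hristova and Penkov \cite{HP} proved a decomposition theorem under an integrability assumption.

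In characteristic $p>0$ even the terms of the limit are unknown. The closest result we know is that of Raicu and VandeBogert \cite{RV}. They consider a fixed weight of $GL(n)$ padded with zeros, and prove that its cohomology is given by polynomial functors for large $n$.

In this paper we treat all characteristics, all Borel subgroups and all equivariant bundles of finite rank at once, for a class of ind--groups containing every infinite--dimensional locally simple one. We define the simple roots of $B$ by means of the additive characters of its unipotent radical. They form a Dynkin diagram $\Pi_B$, and $W_B$ is its Weyl group. A finite subset $J\subset\Pi_B$ defines a finite--dimensional semisimple group $L_J$, which in general is not a Levi subgroup of $G$. Our main result, Theorem \ref{main}, says that either $\cO_{-\lambda}$ has no cohomology, or its cohomology is obtained by inducing from $B$ to $G$ the standard complex which computes the cohomology of $\cO_{-\lambda}$ on the flag variety of $L_J$. The set $J$ is read off from $\lambda$. The induced complex has a finite filtration by duals of Weyl modules, and the multiplicities depend only on $L_J$. Theorem \ref{bundles} extends this to bundles of finite rank on $G/P$.

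For $p>0$ we deduce that Bott's rule holds for a given weight when $p$ exceeds an explicit bound, that it holds for all weights if and only if $\Pi_B$ is empty, and that there is an exact criterion for the nonvanishing of $H^1$. We do not give closed formulas for the finite--dimensional multiplicities in characteristic $p$. They include the cohomology of the maximal unipotent subgroups of the classical groups, which is not known. For $p=0$ they are known, and we obtain Bott's rule and the highest weight property for all groups in our class. We also answer in the negative the question of \cite{DP} whether a cohomologically finite weight must have nonzero cohomology.

The proof does not analyze the individual restriction maps. We show that a class of degree $j$ on $G_n/B_n$ is defined over a quotient of the unipotent radical of $B_n$ whose dimension is bounded in terms of $j$ alone. Along a compatible sequence of classes the least such dimension stabilizes, and this forces the sequence to come from finitely many simple roots of $B$. The other ingredients are classical: Bott's passage to the regular representation, the reduction to rank one of Demazure \cite{D} and Andersen \cite{A}, and the filtration of the regular representation due to Donkin \cite{Do} and Koppinen \cite{K}.

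\section{Ind--groups of infinite type: definitions and notation}

The base field $\K$ is algebraically closed of characteristic $p\geq0$. If $p=0$, the only ``power of $p$'' is $1$. Subgroups are reduced, modules are rational, and $\N=\{0,1,2,\ldots\}$.

Let $G=\varinjlim G_n$ be a direct limit of closed embeddings of connected reductive groups. Consider sequences of simple factors $G_n'$ of $G_n$, $n\geq n_0$, such that each $G_n'$ acts nontrivially on $G_{n+1}'$ by conjugation. Along such a sequence the rank does not decrease. We say that $G$ is of {\it infinite type} if the rank tends to infinity along every such sequence. This holds whenever the derived groups of the $G_n$ are simple of unbounded rank. In particular, every infinite--dimensional locally simple ind--group is of infinite type. Except in Example \ref{sharp}, {\it we assume that $G$ is of infinite type.}

A {\it Borel subgroup} of $G$ is the union $B$ of a chain of Borel subgroups $B_n\subset G_n$. Write $B_n=T_nU_n$, where $U_n$ is the unipotent radical and the maximal tori $T_n$ form a chain. Put $T=\bigcup T_n$ and $U=\bigcup U_n$. The roots of $U_n$ are positive, $\Pi_n$ is the set of simple roots, and $U_\beta$ is the root subgroup of a root $\beta$. The group of {\it weights} $\cP$ is the inverse limit of the character groups of the $T_n$. A weight $\mu=(\mu_n)$ is {\it dominant} if all $\mu_n$ are dominant, and $\cP^+$ is the set of dominant weights.

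Let $\Delta_n(\mu)$ and $\nabla_n(\mu)$ be the Weyl module and the induced module of $G_n$ with highest weight $\mu_n$. A highest weight vector is a $B_m$--eigenvector for $m\leq n$. Hence dominant weights restrict to dominant weights, and for $\mu\in\cP^+$ we obtain the {\it Weyl module} $V_B(\mu)=\varinjlim\Delta_n(\mu)$ of $G$. It is simple if $p=0$.

A finite--dimensional $B$--module $E$ defines equivariant bundles $\cO(E)$ on the varieties $G_n/B_n$. We write $\cO_{-\lambda}$ for $\cO(\K_{-\lambda})$. The cohomology of $\cO(E)$ on $G/B$ is
$$
H^j(G/B,\cO(E))=\varprojlim H^j(G_n/B_n,\cO(E)),
$$
see \cite{DPW}. The reader may take this as the definition. Following \cite{DP}, we call an inverse limit of finite--dimensional $G_n$--modules a {\it dual $G$--module}. For any $B$--module $E$ we put
$$
\Gamma(E)=\varprojlim \Ind_{B_n}^{G_n}E .
$$
Thus $\Gamma(\K_{-\mu})$ equals $V_B(\mu)^*$ if $\mu\in\cP^+$, and is zero otherwise. We use without comment that inverse limits of sequences of finite--dimensional spaces are exact.

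\begin{example}\label{groups}
(i) Let $G=SL(\infty)$. Each linear order on the standard basis defines a Borel subgroup.

\noindent (ii) The group $SL(2^\infty)$ is the limit of the groups $SL(2^n)$ under $g\mapsto\mathrm{diag}(g,g)$. The upper triangular matrices form the {\it upper triangular} Borel subgroup. We obtain an isomorphic ind--group if we embed $SL(2^n)$ by replacing each entry with a scalar $2\times2$ block. In this realization the upper triangular matrices form the {\it interlacing} Borel subgroup of \cite{DP}.

\noindent (iii) Let $V_1=\K^3$, $V_{n+1}=V_n\otimes V_n$ and $G_n=SL(V_n)$. These embeddings are not diagonal. The lexicographic orders on the bases define a Borel subgroup.

\noindent (iv) Let $p\neq2$ and $G_n=SO(3^n)$, the natural module of $G_{n+1}$ being the orthogonal sum of three copies $V^1,V^2,V^3$ of that of $G_n$. Let $z_i\in V^i$ be the copies of a vector of weight zero. Build a maximal isotropic flag by running through the flag of $V^1$, then through that of $V^2$, then adding $z_1+\sqrt{-1}\,z_2$, and finally running through the flag of $V^3$. These flags define a Borel subgroup.
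\hfill$\square$
\end{example}

\section{Weights and the regular representation}\label{finite}

In this section $n$ is fixed and is omitted from the notation, so that $G$ is a connected reductive group. For $S\subset\Pi$ let $W_S$ be the Weyl group of $S$, let $N_S$ be the unipotent radical of the corresponding parabolic subgroup, and put $U_S=U/N_S$. The weights of $\K[U]$ lie in $-\N\Pi$, and $\K[U_S]$ is the sum of the weight spaces with weights in $-\N S$. We write $\nu\leq\mu$ if $\mu-\nu\in\N\Pi$. The sum of the weight spaces of a module $E$ with weights $\geq\lambda$ is denoted by $E_{\geq\lambda}$.

For a $B$--module $E$, let $C^\bullet(U,E)=E\otimes\K[U]^{\otimes\bullet}$ be the Hochschild complex. Its part of weight $\lambda$ computes $\Ext_B^\bullet(\K_\lambda,E)$ and depends only on $E_{\geq\lambda}$. For dominant $\mu$ we put
$$
A^\bullet(\mu,\lambda)=C^\bullet(U,\nabla(\mu))_\lambda .
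$$
A {\it chain of length $j$ from $\lambda$ to $\mu$} is a sequence $\lambda=\nu_0,\nu_1,\ldots,\nu_j=\mu$ with
$$
\nu_i=\nu_{i-1}+t_i\alpha_i,\qquad \alpha_i\in\Pi,\qquad t_i\in\Z,\qquad 0<t_i<-\pair{\nu_{i-1}}{\alpha_i}.
$$

\begin{lemma}\label{chains}
{\rm (i)} If $H^j(A^\bullet(\mu,\lambda))\neq0$, there is a chain of length $j$ from $\lambda$ to $\mu$.

\noindent{\rm (ii)} Given $\lambda$ and $j$, at most $3j^2$ simple roots occur in the chains of length $j$ from $\lambda$ to dominant weights.

\noindent{\rm (iii)} If there is a chain from $\lambda$ to $\mu\in\lambda+\N S$, then $\mu+\rho$ lies in the convex hull of $W_S(\lambda+\rho)$, where $\rho$ is the half--sum of the positive roots.
\end{lemma}

\begin{proof}
(i) If $\lambda$ is dominant, Kempf's theorem gives $\Ext^j_B(\K_\lambda,\nabla(\mu))=\Ext_G^j(\Delta(\lambda),\nabla(\mu))$. This vanishes unless $j=0$ and $\lambda=\mu$ \cite[II.4.5, II.4.13]{J}. Otherwise choose $\alpha\in\Pi$ with $k=-\pair{\lambda}{\alpha}>0$, and let $P$ be the minimal parabolic subgroup of $\alpha$. On the projective line $P/B$ the bundle $\cO_{-\lambda}$ has no sections, and its first cohomology is dual to a $P$--module $E$ with weights $\lambda+t\alpha$, $0<t<k$. By \cite[I.4.5, II.4.7]{J},
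$$
\Ext_B^j(\K_\lambda,\nabla(\mu))=\Ext_P^{j-1}(E,\nabla(\mu))=\Ext_B^{j-1}(E,\nabla(\mu)).
$$
Hence $\Ext_B^{j-1}(\K_{\lambda+t\alpha},\nabla(\mu))\neq0$ for one of these $t$, and we conclude by induction on $j$.

\noindent(ii) Suppose that such a chain exists, and let $Z=\{\alpha\in\Pi\mid\pair{\lambda}{\alpha}<0\}$. Every element of $Z$ must occur in the chain, so $|Z|\leq j$. In any chain, $\alpha_i$ belongs to $Z$ or is adjacent to an earlier root of the chain. It is therefore at distance less than $j$ from $Z$. A Dynkin diagram has at most three vertices at a given distance from a given vertex, and the bound follows.

\noindent(iii) All $\alpha_i$ belong to $S$, and $\nu_i+\rho$ lies on the segment from $\nu_{i-1}+\rho$ to $s_{\alpha_i}(\nu_{i-1}+\rho)$.
\end{proof}

Let $R=\K[G]$. Unless we say otherwise, the weights and the $B$--action on $R$ refer to right translations. Left translations make all the spaces below into $G$--modules. For example, $R^U_\mu=H^0(G/B,\cO_{-\mu})=\Delta(\mu)^*$ for dominant $\mu$.

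We need the theorem of Donkin and Koppinen, see \cite{Do}, \cite{K} and \cite[II.4.20 and Chapter II.A]{J}. A set $\pi$ of dominant weights is {\it saturated} if it contains all dominant weights below each of its elements. Let $O_\pi R$ be the largest $G$--submodule of $R$, for right translations, whose dominant weights lie in $\pi$. Then $R$ is the union of the $O_\pi R$ with $\pi$ finite and saturated, and if $\mu$ is maximal in such a set $\pi$, then
\begin{equation}\label{DK}
O_\pi R/O_{\pi\setminus\{\mu\}}R\cong\Delta(\mu)^*\otimes\nabla(\mu)
\end{equation}
as $G\times G$--modules. We will express this filtration in terms of $B$ alone, so that it can be restricted to subgroups.

Fix $\lambda$. A subset $\Lambda\subset\lambda+\N\Pi$ is an {\it ideal} if $\lambda\leq\nu'\leq\nu\in\Lambda$ implies $\nu'\in\Lambda$. Let $R(\Lambda)$ be the largest $B$--submodule of $R$ whose weights lie in $\Lambda$. A nonzero $B$--module contains a nonzero $U$--fixed weight vector, so
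\begin{equation}\label{below}
\text{every weight of $R(\Lambda)$ lies below a dominant element of $\Lambda$.}
\end{equation}
If $\mu$ is maximal in $\Lambda$, then $R(\Lambda)_\mu=R^U_\mu$. Define
$$
\theta_\mu:R(\Lambda)\to R^U_\mu\otimes\K[U],\qquad \theta_\mu(r)(u)=\text{the component of weight $\mu$ of $ur$}.
$$
The kernel of $\theta_\mu$ is $R(\Lambda\setminus\{\mu\})$. The same formula embeds $\nabla(\mu)$ in $\K[U]$, because $\nabla(\mu)^U$ is the line of weight $\mu$.

\begin{lemma}\label{layers}
The image of $\theta_\mu$ is $\Delta(\mu)^*\otimes\nabla(\mu)_{\geq\lambda}$ if $\mu$ is dominant, and is zero otherwise. In the first case $\theta_\mu$ is a homomorphism of $G\times B$--modules onto this tensor product.
\end{lemma}

\begin{proof}
We may assume that $\mu$ is dominant and that $\Lambda$ is finite. Let $\pi$ be the saturated set generated by the dominant elements of $\Lambda$. We claim that $R(\Lambda)=(O_\pi R)_{\geq\lambda}$. The right side is a $B$--submodule with weights in $\Lambda$, so it is contained in the left side. Conversely, let $r\in R(\Lambda)$, and choose a minimal finite saturated set $\pi'\supset\pi$ with $r\in O_{\pi'}R$. Suppose that $\pi'\neq\pi$. A maximal element $\eta$ of $\pi'\setminus\pi$ is maximal in $\pi'$, and $r$ has nonzero image in $\Delta(\eta)^*\otimes\nabla(\eta)$. The $B$--submodule generated by this image contains a nonzero $U$--fixed vector, which has weight $\eta$. Thus $\eta\in\Lambda$, a contradiction. This proves the claim.

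Since $\mu$ is maximal in $\pi$, the projection of $O_\pi R$ onto \eqref{DK} is bijective in weight $\mu$. Its restriction to $(O_\pi R)_{\geq\lambda}$ is therefore identified with $\theta_\mu$.
\end{proof}

For $S\subset\Pi$ put
$$
C^\bullet(S)=C^\bullet(U,R(\lambda+\N S))_\lambda .
$$
Then $C^\bullet(\Pi)=C^\bullet(U,R)_\lambda$ computes $H^\bullet(G/B,\cO_{-\lambda})$, naturally in the triple $(G,B,T)$ \cite[I.4.10, I.5.12]{J}. Its cochains of degree $j$ are functions on $G\times U^j$. The space $R(\lambda+\N S)$ is the part of $R^{N_S}$ with weights in $\lambda+\N S$. Comparing weights, we see that
\begin{equation}\label{invariant}
C^j(S)=\{f\in C^j(\Pi)\mid f\text{ is right $N_S$--invariant in each of its $j+1$ variables}\}.
\end{equation}

\begin{corollary}\label{quotients}
For $S\subset S'$ the complex $C^\bullet(S')/C^\bullet(S)$ has an exhaustive ascending filtration with quotients $\Delta(\mu)^*\otimes A^\bullet(\mu,\lambda)$, where $\mu$ runs over the dominant weights in $(\lambda+\N S')\setminus(\lambda+\N S)$.
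\end{corollary}

\begin{proof}
Adjoin the remaining elements of $\lambda+\N S'$ to the ideal $\lambda+\N S$ one at a time, in order of height, and apply Lemma \ref{layers}.
\end{proof}

\section{The simple roots of $B$ and the Weyl group $W_B$}\label{roots}

We return to the ind--group $G$. For $\alpha\in\Pi_n$ let $x_\alpha:U_n\to U_{\{\alpha\}}\cong\Ga$ be the projection. The group $U_n$ is generated by its simple root subgroups, cf. \cite[II.1.12]{J}. We use three consequences of this fact.
\begin{itemize}
\item[(a)] $N_S$ is the normal subgroup of $U_n$ generated by the $U_\alpha$ with $\alpha\in\Pi_n\setminus S$.
\item[(b)] The kernel of $(x_\alpha)_{\alpha\in S}:U_S\to\Ga^S$ is the commutator subgroup. As $U_S$ is nilpotent, no proper subgroup maps onto $\Ga^S$.
\item[(c)] A nonzero homomorphism $U_n\to\Ga$ which is a $T_n$--eigenvector has the form $cx_\alpha^q$, where $\alpha\in\Pi_n$ and $q$ is a power of $p$. Indeed, it is nonzero on some simple root subgroup $U_\alpha$, and so it has weight $-q\alpha$.
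\end{itemize}

Let $m\leq n$ and $\alpha\in\Pi_n$. If $x_\alpha$ does not vanish on $U_m$, its restriction is $cx_{\alpha'}^q$ for a unique $\alpha'\in\Pi_m$. We then say that $\alpha$ {\it lies over} $\alpha'$. In this case the weight $\alpha$ restricts to $q\alpha'$.

A {\it thread} is a sequence $\alpha_n\in\Pi_n$, defined for large $n$, in which each term lies over the preceding one. We identify threads which eventually coincide. Distinct threads then differ for all large $n$. For a finite set $J$ of threads we write $J_n=\{\alpha_n\mid\alpha\in J\}$.

A {\it simple root of $B$} is a thread in which $\alpha_{n+1}$ restricts to $\alpha_n$ for all large $n$. The other threads, which occur only for $p>0$, are called {\it twisted}. The simple roots form a linearly independent subset $\Pi_B\subset\cP$. By (c), a weight $\alpha$ belongs to $\Pi_B$ if and only if there is a nonzero homomorphism $x:U\to\Ga$ with $x(tut^{-1})=\alpha(t)x(u)$ which, when $p>0$, is not a $p$--th power. In particular, $\Pi_B$ does not depend on the exhaustion of $G$.

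\begin{lemma}\label{over}
Suppose that the elements of $S\subset\Pi_n$ lie over pairwise distinct roots, forming a set $S'\subset\Pi_m$. Then $N_{S'}\subset N_S$. The induced homomorphism $U_{S'}\to U_S$ is surjective, and it maps each simple root subgroup into the corresponding one.
\end{lemma}

\begin{proof}
The weights of $T_m$ in $\K[U_S]$ lie in $\Z S'$. Hence a root subgroup $U_\beta\subset U_m$ with $\beta\notin\Z S'$ has trivial image in $U_S$. If $\alpha\in S$ lies over $\alpha'$, then $\alpha$ is the only root of $U_S$ which restricts to a multiple of $\alpha'$, so $U_{\alpha'}$ maps into $U_\alpha$. Surjectivity follows from (b).
\end{proof}

The next lemma extends the stabilization of labels observed in \cite{DP} for diagonal ind--groups. Call $\lambda\in\cP$ {\it stable} if for every $\alpha\in\Pi_B$ the sequence $\pair{\lambda_n}{\alpha_n}$ is eventually constant, and denote its limit by $\pair{\lambda}{\alpha}$.

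\begin{lemma}\label{stable}
The simple roots of $B$ and the dominant weights are stable.
\end{lemma}

\begin{proof}
Let $J\subset\Pi_B$ be finite. For large $m\leq n$, Lemma \ref{over} gives an inclusion $\K[U_{J_n}]\subset\K[U_{J_m}]$ of $\N^J$--graded algebras. The Hilbert series $\prod_\beta(1-e^\beta)^{-1}$ of $\K[U_{J_n}]$ therefore decreases with $n$. It takes finitely many values, since there are finitely many Cartan matrices of finite type indexed by $J$. Hence it stabilizes. It determines the positive roots $\beta\in\N^J$, and so the Cartan matrix of $J_n$ stabilizes as well.

Now let $\mu\in\cP^+$ and $\alpha\in\Pi_B$. Put $d_n=\pair{\mu_n}{\alpha_n}\geq0$, and let $m\leq n$ be large. Take a nonzero $v\in\nabla_n(\mu)$ of weight $\mu_n-d_n\alpha_n$. The $B_n$--module generated by $v$ has weights in $\mu_n-\N\alpha_n$. Hence the $B_m$--module generated by $v$, and therefore also the $G_m$--module generated by $v$, has all its weights $\leq\mu_m$. One of them is $s_{\alpha_m}(\mu_m-d_n\alpha_m)=\mu_m+(d_n-d_m)\alpha_m$. Thus $d_n\leq d_m$, and the sequence stabilizes.
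\end{proof}

We conclude that $\Pi_B$ is the set of vertices of a Dynkin diagram whose finite subdiagrams are of finite type. For finite $J\subset\Pi_B$ let $L_J$ be the simply connected semisimple group with diagram $J$. Let $B_J=T_JU_J$ be a Borel subgroup of $L_J$, and let $W_J$ be its Weyl group. We define
$$
W_B=\bigcup_JW_J .
$$
This is a Coxeter group, with length function $\ell$. Its {\it dot action} on stable weights is given by $s_\alpha\cdot\lambda=\lambda-(\pair{\lambda}{\alpha}+1)\alpha$. For fixed $\lambda$ and $J$ and large $n$, this is the usual dot action of $W_{J_n}$ on $\lambda_n$. A stable weight $\lambda$ defines a weight of $L_J$, again denoted by $\lambda$, and distinct elements of $\lambda+\Z J$ define distinct weights of $L_J$. We write $\Delta_J(\mu)$ and $\nabla_J(\mu)$ for the Weyl and induced modules of $L_J$.

Normalize the functions $x_{\alpha_n}$, $\alpha\in J$, so that they restrict to one another for large $n$. Choose central isogenies from $L_J$ onto the derived groups of the Levi subgroups of the $J_n$, in such a way that the pullback of $x_{\alpha_n}$ does not depend on $n$. They identify each $U_{J_n}$ with $U_J$. By Lemma \ref{over} the maps $U_{J_m}\to U_{J_n}$ become the identity on the simple root subgroups, and hence on $U_J$. We thus obtain a homomorphism
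\begin{equation}\label{UJ}
U\to U_J .
\end{equation}
The maps $L_J\to G_n$ themselves need not be compatible with the inclusions $G_n\subset G_{n+1}$.

\begin{example}\label{diagrams}
Consider the Borel subgroups of Example \ref{groups}.

\noindent(i) The simple roots are the weights $\varepsilon_i-\varepsilon_j$ for which $j$ immediately follows $i$. For a dense order $\Pi_B$ is empty.

\noindent(ii) In the upper triangular case the $i$--th simple root of $SL(2^{n+1})$ lies over the simple root with index $i$ modulo $2^n$, unless $i=2^n$. Thus $\Pi_B$ is the set of nonzero $2$--adic integers, $t$ being joined to $t\pm1$. In the interlacing case the elements of $U_n$ have zeros directly above the diagonal of $G_{n+1}$, so $\Pi_B$ is empty.

\noindent(iii) A similar computation identifies $\Pi_B$ with the set of nonzero $3$--adic integers.

\noindent(iv) The short simple root of $G_{n+1}$ lies over that of $G_n$, so these roots define an element $\alpha\in\Pi_B$. For $p=0$, Corollary \ref{bott} below gives $H^1(G/B,\cO_\alpha)=\K$. In the 2009 preprint version of \cite{DP}, the group attached to a non--root--reductive ind--group of type $B$ is built from reflections in long roots only. This example shows that it has to be enlarged.
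\hfill$\square$
\end{example}

We call $\lambda\in\cP$ {\it almost dominant} if $\lambda+\N\Pi_B$ contains a dominant weight. Such a weight is stable by Lemma \ref{stable}. Consider all positive roots $\beta$ of all the groups $L_J$ for which $\pair{\lambda+\rho}{\beta}\leq0$, where $\pair{\rho}{\beta}$ is the height of $\beta^\vee$. Let $J(\lambda)\subset\Pi_B$ be the union of their supports.

\begin{lemma}\label{Jlambda}
Let $\lambda$ be almost dominant. Then $J(\lambda)$ is finite, and there is $w\in W_{J(\lambda)}$ such that $\lambda^+:=w\cdot\lambda$ satisfies $\pair{\lambda^++\rho}{\alpha}\geq0$ for all $\alpha\in\Pi_B$.
\end{lemma}

\begin{proof}
Write $\lambda=\mu-\gamma$ with $\mu\in\cP^+$ and $\gamma=\sum k_\alpha\alpha\in\N\Pi_B$. If $\pair{\lambda+\rho}{\beta}\leq0$, then
$$
0<\pair{\rho}{\beta}\leq\pair{\gamma}{\beta}\leq3\sum k_\alpha .
$$
Thus the support of $\beta$ is a connected set of bounded size which meets the support of $\gamma$. Every vertex has at most three neighbors, so $J(\lambda)$ is finite. Choose $w\in W_{J(\lambda)}$ so that the required inequality holds for $\alpha\in J(\lambda)$. If $\alpha\notin J(\lambda)$, then $w^{-1}\alpha$ is a positive root whose support contains $\alpha$, and the inequality follows from the definition of $J(\lambda)$.
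\end{proof}

The weight $\lambda^+$ does not depend on the choice of $w$. It need not belong to $\cP^+$ even if all the inequalities are strict, since $\Pi_B$ may account for only a few of the simple roots of $G_n$.

The assumption that $G$ is of infinite type enters only through the following lemma.

\begin{lemma}\label{bounded}
Let $\lambda\in\cP$ and let $J$ be a finite set of threads. For large $n$ the set $\lambda_n+\N J_n$ contains finitely many dominant weights. If $J\subset\Pi_B$, then for large $n$ they are exactly the weights $\mu_n$ with $\mu\in(\lambda+\N J)\cap\cP^+$.
\end{lemma}

\begin{proof}
For a thread $\alpha$, the simple factor of $G_n$ containing $U_{\alpha_n}$ acts nontrivially on the simple factor of $G_{n+1}$ containing $U_{\alpha_{n+1}}$. The ranks of these factors therefore tend to infinity. Hence, for large $n$, the set $J_n$ contains no connected component of $\Pi_n$. A nonzero combination of $J_n$ with nonnegative real coefficients is then negative on some simple coroot adjacent to its support. So the polyhedron of dominant elements of $\lambda_n+\mathbb{R}_{\geq0}J_n$ contains no ray, and is bounded.

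If $J\subset\Pi_B$, the finite sets $\{k\in\N^J\mid\lambda_n+\sum k_\alpha\alpha_n\text{ is dominant}\}$ decrease for large $n$, and so they stabilize.
\end{proof}

\section{$G/B$ and the Bott--Borel--Weil theorem}

Let $\lambda$ be stable and let $J\subset\Pi_B$ be finite. Applying the constructions of section \ref{finite} to $L_J$, we obtain the complexes
$$
D_J^\bullet(\lambda)=C^\bullet(U_J,\K[L_J])_\lambda,\qquad A_J^\bullet(\mu,\lambda)=C^\bullet(U_J,\nabla_J(\mu))_\lambda .
$$
The first is a complex of $L_J$--modules, under left translations, and its cohomology is $H^\bullet(L_J/B_J,\cO_{-\lambda})$. Each weight of these modules lifts uniquely to $-\lambda+\Z J\subset\cP$. We let $T$ act through the lifted weights and $U$ through \eqref{UJ}. This makes $D_J^\bullet(\lambda)$ a complex of $B$--modules.

\begin{theorem}\label{main}
Let $G$ be an ind--group of infinite type over an algebraically closed field of any characteristic, let $B\subset G$ be a Borel subgroup, and let $\lambda\in\cP$.

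\noindent{\rm (i)} If $\lambda$ is not almost dominant, then $H^j(G/B,\cO_{-\lambda})=0$ for all $j$.

\noindent{\rm (ii)} Let $\lambda$ be almost dominant, and let $J$ be a finite subset of $\Pi_B$ containing $J(\lambda)$. There are isomorphisms of dual $G$--modules
$$
H^j(G/B,\cO_{-\lambda})\cong H^j\bigl(\Gamma(D_J^\bullet(\lambda))\bigr).
$$
The complex $\Gamma(D_J^\bullet(\lambda))$ has a finite filtration with quotients
$$
V_B(\mu)^*\otimes A_J^\bullet(\mu,\lambda),\qquad\mu\in(\lambda+\N J)\cap\cP^+,
$$
each occurring once. The complex $A_J^\bullet(\mu,\lambda)$ is acyclic unless $\lambda^+-\mu\in\N J$.

\noindent{\rm (iii)} In the situation of {\rm(ii)}, $\cO_{-\lambda}$ has nonzero cohomology if and only if one of these complexes $A_J^\bullet(\mu,\lambda)$ does. The least degree in which $\cO_{-\lambda}$ has nonzero cohomology is the least degree in which one of them does.
\end{theorem}

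The proof rests on the following way of producing threads.

\begin{proposition}\label{compact}
For all large $n$ let $\cN_n$ be a nonempty set of closed subgroups of $U_n$ which are normal in $B_n$. Assume that
\begin{itemize}
\item if $N\in\cN_{n+1}$, then $N\cap U_n\in\cN_n$;
\item if $N\in\cN_n$, then $\cN_n$ contains every closed subgroup of $N$ which is normal in $B_n$;
\item the least codimension $d_n$ in $U_n$ of a member of $\cN_n$ is bounded.
\end{itemize}
Then there is a finite set $J$ of threads such that $N_{J_n}\in\cN_n$ for all large $n$.
\end{proposition}

\begin{proof}
The first assumption gives $d_n\leq d_{n+1}$, so $d_n$ equals a constant $d$ for $n\geq n_0$. For such $n$ choose $N\in\cN_n$ of codimension $d$, and put $S_n=\{\alpha\in\Pi_n\mid U_\alpha\not\subset N\}$. By (a) we have $N_{S_n}\subset N$. Being $T_n$--stable, $N$ is generated by the root subgroups it contains \cite[14.4]{Bo}. Hence the $x_\alpha$ with $\alpha\in S_n$ vanish on $N$ and define a surjection $U_n/N\to\Ga^{S_n}$.

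Let $n_0\leq m\leq n$. The subgroup $N\cap U_m$ belongs to $\cN_m$, so its codimension in $U_m$ is at least $d$. Therefore $U_m$ maps onto $U_n/N$, and hence onto $\Ga^{S_n}$. It follows that the elements of $S_n$ lie over pairwise distinct simple roots of $G_m$. Call the set of these roots $S_{n,m}$. Lemma \ref{over} gives $N_{S_{n,m}}\subset N\cap U_m$, so $N_{S_{n,m}}\in\cN_m$.

Each $\Pi_m$ has finitely many subsets. By a diagonal argument there is a subsequence of indices $n$ along which, for every $m\geq n_0$, the set $S_{n,m}$ is eventually equal to a fixed set $J_m$. The relation of lying over is a bijection from $J_{m+1}$ to $J_m$. Thus the sets $J_m$ form finitely many threads.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (i) let $J$ be any finite subset of $\Pi_B$. Write $R_n$ and $C_n^\bullet(S)$ for the objects of section \ref{finite} attached to $G_n$ and $\lambda_n$. By \eqref{invariant} and Lemma \ref{over}, for large $m\leq n$ restriction maps $C_n^\bullet(J_n)$ to $C_m^\bullet(J_m)$. Put $Q_n^\bullet=C_n^\bullet(\Pi_n)/C_n^\bullet(J_n)$. In the first three steps we prove that
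\begin{equation}\label{prozero}
\varprojlim H^j(Q_n^\bullet)=0\quad\text{for all }j .
\end{equation}
Fix an element $(c_n)$ of this limit.

\smallskip\noindent{\it Step 1: reduction to finitely many threads.}
Let $\cN_n$ be the set of closed subgroups $N\subset U_n$, normal in $B_n$, such that $c_n$ is represented by a cochain in $C_n^j(\Pi_n)$ which is right $N$--invariant in each variable. The first two assumptions of Proposition \ref{compact} clearly hold. To check the third, let $S$ be the union of $J_n$ and the set of roots in Lemma \ref{chains}(ii) for $\lambda_n$ and $j$. By Corollary \ref{quotients} and Lemma \ref{chains}(i), we have $H^j(C_n^\bullet(\Pi_n)/C_n^\bullet(S))=0$. Hence $c_n$ has a representative in $C_n^j(S)$, that is, $N_S\in\cN_n$. Since $|S|\leq|J|+3j^2$, the dimension of $U_S$ is bounded independently of $n$.

We obtain a finite set $J'$ of threads such that $c_n$ has a representative $f_n\in C_n^j(J_n')$ for all large $n$. We may assume that $J'\supset J$.

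\smallskip\noindent{\it Step 2: removal of the twisted threads.}
Put $J''=J'\cap\Pi_B$ and fix a large $m$. By Lemma \ref{bounded} and \eqref{below}, there is a number $b$ such that every weight $\lambda_m+\sum k_\alpha\alpha_m$ of $R_m(\lambda_m+\N J'_m)$ has all $k_\alpha\leq b$. For $n\geq m$ and $\alpha\in J'$, let $q_\alpha\alpha_m$ be the restriction of $\alpha_n$. Choose $n$ so large that $q_\alpha>b$ for all twisted $\alpha\in J'$.

The image of $R_n(\lambda_n+\N J_n')$ in $R_m$ is a $B_m$--submodule with weights in $\lambda_m+\sum\N q_\alpha\alpha_m$. It lies in $R_m(\lambda_m+\N J'_m)$, so the coefficients of the twisted threads in its weights vanish. Hence it lies in $R_m(\lambda_m+\N J''_m)$. Restricting $f_n$, we conclude that for all large $m$ the class $c_m$ comes from $H^j(C_m^\bullet(J_m'')/C_m^\bullet(J_m))$.

\smallskip\noindent{\it Step 3: the complex $C_m^\bullet(J_m'')/C_m^\bullet(J_m)$ is acyclic for large $m$.}
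By Corollary \ref{quotients} and Lemma \ref{bounded}, it is filtered by the complexes $\Delta_m(\mu)^*\otimes A^\bullet(\mu_m,\lambda_m)$, where $\mu\in\cP^+$ lies in $\lambda+\N J''$ but not in $\lambda+\N J$. In case (i) there is no such $\mu$.

In case (ii), let $\mu\in\lambda+\N J''$ be dominant and suppose that $A^\bullet(\mu_m,\lambda_m)$ is not acyclic. By Lemma \ref{chains}, $\mu_m+\rho$ lies in the convex hull of $W_{J''_m}(\lambda_m+\rho)$. For large $m$, the element of this orbit which is dominant with respect to $J_m''$ is $\lambda_m^++\rho$. Hence $\lambda^+-\mu\in\N J''$. Since $\lambda^+-\lambda\in\Z J(\lambda)$, both $\mu-\lambda$ and $\lambda^+-\mu$ lie in $\N J(\lambda)$. Thus $\mu$ does not occur in our filtration. We get $c_m=0$, which proves \eqref{prozero}.

\smallskip
For large $n$ the spaces $C_n^j(J_n)$ are finite--dimensional, by Lemmas \ref{layers} and \ref{bounded}. So are the spaces $H^j(G_n/B_n,\cO_{-\lambda_n})$, and hence also the spaces $H^j(Q_n^\bullet)$. The inverse limit of the long exact sequences is therefore exact, and \eqref{prozero} gives
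\begin{equation}\label{local}
H^j(G/B,\cO_{-\lambda})\cong H^j\bigl(\varprojlim C_n^\bullet(J_n)\bigr).
\end{equation}
In case (i) we have $C_n^\bullet(J_n)=0$ for large $n$, by Lemma \ref{bounded} and \eqref{below}. This proves (i). From now on $\lambda$ is almost dominant and $n$ is large.

\smallskip\noindent{\it Step 4: identification of the limit.}
Let $P\subset G_n$ be the parabolic subgroup of $J_n$, and put $\bar P=P/N_{J_n}$. Since $P/B_n$ is complete and connected,
$$
\Ind_{B_n}^{G_n}\K[\bar P]=\Ind_P^{G_n}\K[\bar P]\cong R_n^{N_{J_n}} .
$$
The isomorphism is evaluation at $1\in\bar P$, and it commutes with right translations by $\bar P$. As $\bar P/T_n=L_J/T_J$, pullback identifies $\K[\bar P]_{\nu_n}$ with $\K[L_J]_\nu$ for every $\nu\in\lambda+\Z J$. The left action of $B_n$ then becomes the action defined before the theorem. In view of \eqref{invariant} we obtain
$$
C_n^\bullet(J_n)\cong\Ind_{B_n}^{G_n}D_J^\bullet(\lambda).
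$$
Evaluation at $1$ commutes with restriction to $G_m$. Hence $\varprojlim C_n^\bullet(J_n)\cong\Gamma(D_J^\bullet(\lambda))$.

\smallskip\noindent{\it Step 5: the filtration.}
Number the dominant weights in $\lambda+\N J$ as $\mu^1,\ldots,\mu^s$, so that $\mu^b-\mu^a\in\N J$ implies $a\leq b$. Let $\Lambda^a_n\subset\lambda_n+\N J_n$ be the ideal generated by $\mu_n^1,\ldots,\mu_n^a$. By Lemma \ref{bounded}, \eqref{below} and Lemma \ref{layers}, the spaces $R_n(\Lambda_n^a)$ filter $R_n(\lambda_n+\N J_n)$ with quotients $\Delta_n(\mu^a)^*\otimes\nabla_n(\mu^a)_{\geq\lambda_n}$.

The weight spaces of $\nabla_n(\mu)$ with weights in $\mu_n-\N J_n$ form the module $\nabla_J(\mu)$ \cite[II.5.21]{J}. Hence the second tensor factor is $\nabla_J(\mu^a)_{\geq\lambda}\subset\K[U_J]$, independently of $n$. In particular $A^\bullet(\mu^a_n,\lambda_n)=A_J^\bullet(\mu^a,\lambda)$, and the argument of Step 3 gives the last assertion of (ii).

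Distinct elements of $\lambda+\N J$ remain distinct on $T_m$ for large $m$. Therefore restriction maps $R_n(\Lambda_n^a)$ to $R_m(\Lambda_m^a)$ and commutes with $\theta_{\mu^a}$. On the quotients it is the restriction of sections on the first factor and the identity on the second. The subcomplexes $F_n^a=C^\bullet(U_n,R_n(\Lambda_n^a))_{\lambda_n}$ thus fit into an inverse system of exact sequences
\begin{equation}\label{ses}
0\to F_n^{a-1}\to F_n^a\to\Delta_n(\mu^a)^*\otimes A_J^\bullet(\mu^a,\lambda)\to0 .
\end{equation}
Their limits $F^a$ form the filtration required in (ii).

\smallskip\noindent{\it Step 6: nonvanishing.}
Evaluation at $1\in G_n$ is a linear form on $\Delta_n(\mu^a)^*\subset R_n$. Together with \eqref{ses} it gives compatible maps $H^j(F_n^a)\to H^j(A_J^\bullet(\mu^a,\lambda))$. This form is nonzero on the line of left weight $-\mu^a_n$. By the choice of the numbering, that weight does not occur in $F_n^{a-1}$, so the connecting homomorphism of \eqref{ses} vanishes in that weight. Our maps are therefore surjective, and in the limit
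\begin{equation}\label{survive}
H^j(F^a)\to H^j(A_J^\bullet(\mu^a,\lambda))\quad\text{is surjective.}
\end{equation}
If all the complexes $A_J^\bullet(\mu^a,\lambda)$ are acyclic, so is $F^s$. Otherwise choose $a$ and $j$ with $H^j(A_J^\bullet(\mu^a,\lambda))\neq0$ and $j$ as small as possible. Then $F^s$ and $F^s/F^a$ have no cohomology in degrees less than $j$. Hence $H^j(F^a)$, which is nonzero by \eqref{survive}, injects into $H^j(F^s)$. This proves (iii).
\end{proof}

The first consequence is Bott's rule. For $p>0$ the bound below involves only the finite set $J(\lambda)$, although the Coxeter numbers of the groups $G_n$ are unbounded.

\begin{corollary}\label{bott}
Let $\lambda$ be almost dominant and let $\lambda^+=w\cdot\lambda$ be as in Lemma \ref{Jlambda}. Assume that $p=0$, or that $|\pair{\lambda+\rho}{\beta}|\leq p$ for all roots $\beta$ of $L_{J(\lambda)}$. Then
$$
H^j(G/B,\cO_{-\lambda})\cong
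\begin{cases}V_B(w\cdot\lambda)^*&\text{if $w\cdot\lambda\in\cP^+$ and $j=\ell(w)$,}\\0&\text{otherwise.}\end{cases}
$$
In particular, let $p=0$ and let $\lambda\in\cP$ be arbitrary. Then $H^j(G/B,\cO_{-\lambda})\neq0$ if and only if $\lambda=w^{-1}\cdot\mu$ for some $\mu\in\cP^+$ and some $w\in W_B$ of length $j$. In that case the cohomology is dual to the simple highest weight module $V_B(\mu)$.
\end{corollary}

\begin{proof}
Put $J=J(\lambda)$. Under our assumption Bott's theorem holds for $\cO_{-\lambda}$ on $L_J/B_J$ \cite[II.5.5]{J}. If $\lambda^+$ is not dominant for $L_J$, this bundle has no cohomology, and all the complexes $A_J^\bullet(\mu,\lambda)$ are acyclic. Otherwise its only cohomology is $\Delta_J(\lambda^+)^*$ in degree $\ell(w)$, and
$$
H^j(A_J^\bullet(\mu,\lambda))=\Ext_{L_J}^{j-\ell(w)}(\Delta_J(\lambda^+),\nabla_J(\mu)).
$$
This equals $\K$ if $\mu=\lambda^+$ and $j=\ell(w)$, and is zero otherwise. Now apply Theorem \ref{main}. For the last assertions, note that $\lambda=w^{-1}\cdot\mu$ is almost dominant and has $\lambda^+=\mu$.
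\end{proof}

The next corollary describes what happens without the bound on $p$. Part (ii) is the analog of Andersen's theorem on $H^1$ \cite{A}.

\begin{corollary}\label{modular}
Let $p>0$.

\noindent{\rm (i)} If $\lambda=w^{-1}\cdot\mu$ with $\mu\in\cP^+$ and $w\in W_B$, then $H^{\ell(w)}(G/B,\cO_{-\lambda})\neq0$.

\noindent{\rm (ii)} $H^1(G/B,\cO_{-\lambda})\neq0$ if and only if $\lambda=\mu-t\alpha$, where $\mu\in\cP^+$, $\alpha\in\Pi_B$, and $t$ is a positive integer with $0<t-\pair{\mu}{\alpha}\leq t_p$. Here $t_p$ is the largest power of $p$ dividing $t$.

\noindent{\rm (iii)} If $J\subset\Pi_B$ is finite and $\lambda\in-\N J$, then $H^j(G/B,\cO_{-\lambda})\cong H^j(U_J,\K)_\lambda$.

\noindent{\rm (iv)} If $\Pi_B$ is empty, then $H^j(G/B,\cO_{-\lambda})=0$ for all $\lambda$ and all $j>0$. If $\Pi_B$ is not empty, then Bott's rule fails for some $\lambda$, and for every $j$ there is a weight $\lambda$ with $H^j(G/B,\cO_{-\lambda})\neq0$.
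\end{corollary}

\begin{proof}
(i) The complex $A_J^\bullet(\mu,\lambda)$ comes from a complex of free $\Z$--modules of finite rank. Its cohomology in degree $\ell(w)$ is nonzero in characteristic zero, and hence also in characteristic $p$. In Step 5, list first the weights which lie below $\mu=\lambda^+$, ending with $\mu=\mu^a$. Then $F^s/F^a$ is acyclic, and \eqref{survive} applies.

\noindent(ii) Both conditions fail if $\lambda$ is dominant or is not almost dominant. For other $\lambda$, Theorem \ref{main}(iii) and Lemma \ref{chains}(i) show that $H^1\neq0$ exactly when $H^1(A_J^\bullet(\mu,\lambda))\neq0$ for some $\alpha\in\Pi_B$ and some dominant $\mu=\lambda+t\alpha$ with $t>0$. Here we may take $J=J(\lambda)\cup\{\alpha\}$. This group is the part of degree $t$ of $H^1(\Ga,E)$, where $E\subset\K[x]$ is the space of polynomials of degree at most $d=\pair{\mu}{\alpha}$. Since $\K[x]$ is injective, $H^1(\Ga,E)=(\K[x]/E)^{\Ga}$. The class of $x^t$ is nonzero if and only if $t>d$. It is invariant if and only if $(x+y)^t-x^t$ has degree at most $d$ in $x$, that is, if and only if $t-t_p\leq d$.

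\noindent(iii) Enlarging $J$ does not change $C^\bullet(U_J,\K)_\lambda$, so we may assume that $J\supset J(\lambda)$. A dominant weight in $\Z J$ lies in $\N J$. It must be zero, since otherwise its multiples would contradict Lemma \ref{bounded}. So the filtration in Theorem \ref{main}(ii) has the single quotient $A_J^\bullet(0,\lambda)$.

\noindent(iv) If $\Pi_B$ is empty, every almost dominant weight is dominant, and Theorem \ref{main} applies with $J=\emptyset$. If $\alpha\in\Pi_B$, then $\lambda=-p\alpha$ has nonzero $H^1$ by (ii), although no simple reflection makes it dominant under the dot action. Finally, $H^j(\Ga,\K)\neq0$ for all $j$ \cite[I.4.27]{J}, and we apply (iii) with $J=\{\alpha\}$.
\end{proof}

A weight $\lambda$ is {\it cohomologically finite} \cite{NRW}, \cite{W} if, for large $n$, the weight $\lambda_n+\rho$ is regular and the length of the Weyl group element making it dominant does not depend on $n$. It is asked in \cite{DP} whether, for a diagonal ind--group, this forces $\cO_{-\lambda}$ to have nonzero cohomology.

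\begin{example}
Let $B$ be the interlacing Borel subgroup of $SL(2^\infty)$, and let $-\lambda_n$ be the middle simple root $\varepsilon_{2^{n-1}}-\varepsilon_{2^{n-1}+1}$ of $SL(2^n)$. Both $\varepsilon_{2i-1}$ and $\varepsilon_{2i}$ restrict to $\varepsilon_i$, so the $\lambda_n$ define a weight $\lambda$. It is cohomologically finite, since each $\lambda_n$ is obtained from $0$ by the dot action of a simple reflection. However, $\Pi_B$ is empty and $\lambda$ is not dominant. Hence $\cO_{-\lambda}$ has no cohomology, and the answer to the question is negative.
\hfill$\square$
\end{example}

The assumption on $G$ cannot be dropped from Theorem \ref{main}.

\begin{example}\label{sharp}
Let $p=0$ and $G_n=SL(2)^n$, embedded in $G_{n+1}$ by repeating the last component. Put $\lambda_n=(1,\ldots,1,-n-1)$. The weight $\lambda$ is not almost dominant. On the projective line the product $H^0(\cO(1))\otimes H^1(\cO(-n-2))\to H^1(\cO(-n-1))$ is surjective, so $H^1(G/B,\cO_{-\lambda})\neq0$. This group is dual to a union of simple $G_n$--modules with highest weights $(1,\ldots,1,n-1)$. These weights do not restrict to one another, so the union has no $B$--eigenvector.
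\hfill$\square$
\end{example}

\section{$G/P$ and bundles of finite rank}

Let $P$ be the union of a chain of parabolic subgroups $P_n\supset B_n$, and let $M$ be a finite--dimensional $P$--module. By Kempf's theorem, pullback from $G_n/P_n$ to $G_n/B_n$ preserves cohomology. Hence
$$
H^j(G/P,\cO(M^*))=H^j(G/B,\cO(M^*)),
$$
and it suffices to treat finite--dimensional $B$--modules.

\begin{lemma}\label{factor}
If $M$ is a finite--dimensional $B$--module, there is a finite set $J\subset\Pi_B$ such that $U$ acts on $M$ through $U_J$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{compact} to the subgroups which act trivially on $M$. We obtain a finite set $J'$ of threads such that $U_n$ acts through $U_{J_n'}$ for large $n$. Let $\alpha\in J'$ be twisted, and fix a large $m$. By Lemma \ref{over}, for every $n\geq m$ each element of $U_{\alpha_m}$ acts on $M$ as an element of $U_{\alpha_n}$. It therefore changes $T_m$--weights only by multiples of the restriction $q\alpha_m$ of $\alpha_n$. Since $q$ tends to infinity with $n$ and $M$ has finitely many weights, $U_{\alpha_m}$ acts trivially. By fact (a) of section \ref{roots}, we may take $J=J'\cap\Pi_B$.
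\end{proof}

Enlarge $J$ so that it contains $J(\nu)$ for every almost dominant weight $\nu$ of $M$. The $B$--module $M$ is the direct sum of its parts belonging to the cosets of $\Z J$ in $\cP$. We may therefore assume that all its weights lie in $\lambda+\N J$ for some $\lambda\in\cP$. If one of them is almost dominant, then $\lambda$ is stable and $M$ is also a $B_J$--module. In that case we put
$$
D_J^\bullet(M)=C^\bullet(U_J,M^*\otimes\K[L_J])^{T_J},\qquad A_J^\bullet(\mu,M)=C^\bullet(U_J,M^*\otimes\nabla_J(\mu))^{T_J}.
$$
The first complex computes $H^\bullet(L_J/B_J,\cO(M^*))$. As before, we regard it as a complex of $B$--modules.

\begin{theorem}\label{bundles}
Let $M$, $J$ and $\lambda$ be as above. If no weight of $M$ is almost dominant, then $\cO(M^*)$ has no cohomology. Otherwise the following statements hold.

\noindent{\rm (i)} $H^j(G/B,\cO(M^*))\cong H^j(\Gamma(D_J^\bullet(M)))$. The complex $\Gamma(D_J^\bullet(M))$ has a finite filtration with quotients $V_B(\mu)^*\otimes A_J^\bullet(\mu,M)$, where $\mu\in(\lambda+\N J)\cap\cP^+$.

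\noindent{\rm (ii)} If $p=0$, then
$$
H^j(G/B,\cO(M^*))\cong\bigoplus_{\mu\in(\lambda+\N J)\cap\cP^+}\bigl(V_B(\mu)^*\bigr)^{\oplus m_j(\mu)},
$$
where $m_j(\mu)$ is the multiplicity of $\Delta_J(\mu)^*$ in $H^j(L_J/B_J,\cO(M^*))$.
\end{theorem}

\begin{proof}
For large $n$ consider the inclusion
$$
C^\bullet\bigl(U_{J_n},M^*\otimes R_n^{N_{J_n}}\bigr)^{T_n}\subset C^\bullet(U_n,M^*\otimes R_n)^{T_n}.
$$
The right side computes $H^\bullet(G_n/B_n,\cO(M^*))$. Both sides are exact in $M$ and have finite--dimensional cohomology. The module $M$ has a filtration whose quotients are the modules $\K_\nu$ given by its weights. For these quotients, \eqref{local} shows that the inclusion induces an isomorphism on the inverse limits of the cohomology groups. By the five lemma the same holds for $M$.

On the left side we may replace $R_n^{N_{J_n}}$ by $R_n(\lambda_n+\N J_n)$, since no other weights contribute. If no weight of $M$ is almost dominant, the left side vanishes for large $n$, because it does so for each $\K_\nu$. Otherwise Steps 4 and 5 of the proof of Theorem \ref{main} describe this coefficient module and its filtration, compatibly with restriction. Tensoring with $M^*\otimes\K[U_J]^{\otimes\bullet}$ and taking torus invariants gives (i).

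Let $p=0$. The complex of $L_J$--modules $D_J^\bullet(M)$ is then the direct sum of its cohomology and a contractible complex. Since $\Gamma$ is additive, (i) gives
$$
H^j(G/B,\cO(M^*))\cong\Gamma\bigl(H^j(L_J/B_J,\cO(M^*))\bigr).
$$
By Bott's theorem, the module on which $\Gamma$ is evaluated is a sum of modules $\Delta_J(\mu)^*$ with $\mu\in\lambda+\N J$. By transitivity of induction, the projection $\Delta_J(\mu)^*\to\K_{-\mu}$ becomes an isomorphism after applying $\Ind_{B_n}^{G_n}$ for large $n$. Hence $\Gamma(\Delta_J(\mu)^*)$ equals $V_B(\mu)^*$ if $\mu\in\cP^+$, and is zero otherwise. This proves (ii).
\end{proof}

Thus, in characteristic zero, each cohomology group of an equivariant bundle of finite rank on $G/P$ is a finite direct sum of duals of simple highest weight modules. For ind--groups of infinite type, the integrability assumption of \cite{HP} is not needed for this. In any characteristic, if $P$ contains a Borel subgroup without simple roots, then no equivariant bundle of finite rank on $G/P$ has higher cohomology.

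\end{document}
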